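\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\begin{frontmatter}

\title{Inclusion--Exclusion without Continuity \\
for Semialgebraic and Other Tame Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A valuation on convex bodies satisfies the inclusion--exclusion formula
for two bodies with a convex union. Whether it must satisfy the formula
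for any finite number of bodies is a classical question of convex geometry.
The known positive answers assume either that all the bodies are polytopes
(Volland) or that the valuation is continuous (Groemer).
We give a positive answer for curved bodies with no assumption on the
valuation: in dimension at most three, every valuation on semialgebraic
convex bodies, with values in any abelian group, is fully additive.
The same is true for subanalytic bodies and, more generally, for the bodies
definable in an o-minimal structure.
Additivity under hyperplane cuts alone is enough for this conclusion
exactly when the dimension is at most two.
In every dimension, we also prove that the formula holds for arbitrary
convex bodies whose union is a polytope and that, for functions additive
under hyperplane cuts, this property characterizes polytopes.
The question for arbitrary covers of arbitrary convex bodies is not
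settled here.
\end{abstract}

\begin{keyword}
valuation, convex body, union, inclusion--exclusion,
semialgebraic set, o-minimal structure.
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

Consider a family $\FF_n$ of compact convex subsets of $\R^n$ that contains
all polytopes, including the empty one, and is closed under finite
intersection. A function $\varphi$ from $\FF_n$ to an abelian group is a
\emph{valuation} if $\varphi(\varnothing) = 0$ and
\begin{equation}
\label{eq:valuation}
  \varphi(L \cup M) = \varphi(L) + \varphi(M) - \varphi(L \cap M)
\end{equation}
whenever $L$, $M$ and $L \cup M$ belong to $\FF_n$.
It is \emph{fully additive} if
\begin{equation}
\label{eq:ie}
  \varphi(K_1 \cup \dots \cup K_m)
    = \sum_{\varnothing \neq I \subseteq \{1, \dots, m\}}
        (-1)^{|I|-1} \, \varphi\Bigl(\bigcap_{i \in I} K_i\Bigr)
\end{equation}
whenever $K_1, \dots, K_m$ and their union belong to $\FF_n$.
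The usual induction on $m$ does not derive \eqref{eq:ie} from
\eqref{eq:valuation}, because the partial unions need not be convex.
We call the question of whether every valuation on $\FF_n$ is nevertheless
fully additive the \emph{inclusion--exclusion problem} for $\FF_n$.

The smallest such family is the family $\PP_n$ of polytopes, and the
largest is the family $\KK_n$ of all convex bodies.
Between them lie the semialgebraic convex bodies, which include ellipsoids,
intersections of balls, bounded spectrahedra, and everything obtained from
these by finitely many intersections, convex hulls and Minkowski sums.
Larger families are formed by the subanalytic convex bodies and by the
convex bodies definable in other o-minimal structures
\cite{Dries98,DriesM96}.

The problem matters because full additivity is exactly what is needed to
extend a valuation to finite unions of bodies, and to integrate against it
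an integer combination of indicator functions \cite{Groemer78}.
Arguments that dissect a body and add up the values of the pieces rest on
it. Continuity is not always available as a substitute. Affine surface
area is not continuous, Dehn invariants take their values in groups with no
useful topology, and valuations without continuity assumptions are a
subject of current work \cite{IbanezTV25}.

For $\PP_n$, the problem was solved positively by Volland \cite{Volland57}
and by Perles and Sallee \cite{PerlesS70}. In that case it is even enough
to assume \eqref{eq:valuation} for the two halves of a polytope cut by a
hyperplane \cite[Section~6.2]{Schneider14}; a function with this property
is called a \emph{weak valuation}. Related theorems are known for
simplices \cite{LudwigR06} and for lattice polytopes \cite{McMullen09}.
For $\KK_n$, Groemer \cite{Groemer78} proved that continuous valuations are
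fully additive. He also showed that a weak valuation on $\KK_2$ need not
be a valuation (see \cite{McMullenS83}). The problem for arbitrary
valuations on $\KK_n$ is recorded as open by Schneider
\cite{Schneider14,Schneider17}. We know of no published theorem that
treats all semialgebraic convex bodies without a regularity assumption on
the valuation.

Our first result shows that, in the theorem on polytopes, only the
\emph{union} has to be a polytope. In every dimension, every weak
valuation on $\KK_n$ satisfies \eqref{eq:ie} for arbitrary convex bodies
whose union is a polytope, and no other union has this property
(Theorem~\ref{thm:polytopes}).

Our second and main result solves the inclusion--exclusion problem for
semialgebraic convex bodies in three-dimensional space. More generally,
for the family $\DD_n$ of convex bodies definable in any fixed o-minimal
structure, we prove the following:
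\begin{itemize}
\item
every valuation on $\DD_n$ is fully additive if $n \leq 3$
(Theorem~\ref{thm:space});
\item
every weak valuation on $\DD_n$ is fully additive if and only if
$n \leq 2$ (Theorem~\ref{thm:weak}).
\end{itemize}
The second statement shows that the method used for polytopes, which is
repeated cutting by hyperplanes, cannot prove the first one.
We use curved splittings instead, together with a criterion on line
segments that certifies the convexity of every partial union.
These results stop short of the general problem: they do not decide it for
$\KK_3$, nor for $\DD_n$ with $n \geq 4$.

Section~\ref{sec:preliminaries} fixes the notation and reduces the problem
to a statement about merging convex sets.
Covers of polytopes are treated in Section~\ref{sec:polytopes} and
definable bodies in Section~\ref{sec:definable}.
Section~\ref{sec:conclusion} discusses the limits of the method.

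\section{Preliminaries}
\label{sec:preliminaries}

A \emph{convex body} is a compact convex subset of $\R^n$; it may be empty
or have empty interior. We write $\conv S$ for the convex hull of $S$ and
$\cl S$ for its closure. The closed half-spaces bounded by a hyperplane
$H$ are denoted by $H^+$ and $H^-$. A finite set of hyperplanes
partitions $\R^n$ into \emph{cells}: two points lie in the same cell if
each of the defining affine functions has the same sign (positive, zero or
negative) at both.

\subsection{Valuations and Weak Valuations}

Throughout, $\FF_n$ is a family as in Section~\ref{sec:introduction}.
Its members are bounded, so it is closed under intersection with closed
half-spaces. A function $\varphi$ from $\FF_n$ to an abelian group is a
\emph{weak valuation} if $\varphi(\varnothing) = 0$ and
\[
  \varphi(L)
    = \varphi(L \cap H^+) + \varphi(L \cap H^-) - \varphi(L \cap H)
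\]
for each $L \in \FF_n$ and each hyperplane $H$.
Every valuation is a weak valuation.
The next theorem is due to Groemer \cite{Groemer78}; see also
\cite[Section~6.2]{Schneider14}. It is used only in
Corollary~\ref{cor:extension}.

\begin{theorem}
\label{thm:groemer}
For a valuation $\varphi$ on $\FF_n$, the following are equivalent:
\begin{itemize}
\item[\textup{(1)}]
$\varphi$ is fully additive;
\item[\textup{(2)}]
$\varphi$ extends to a function satisfying \eqref{eq:valuation} on the
lattice of all finite unions of members of $\FF_n$;
\item[\textup{(3)}]
each finite relation $\sum_i a_i \mathbf{1}_{K_i} = 0$ between indicator
functions, with $a_i \in \Z$ and $K_i \in \FF_n$, implies
$\sum_i a_i \varphi(K_i) = 0$.
\end{itemize}
\end{theorem}

\subsection{Definable Convex Bodies}

An \emph{o-minimal structure} on the real field specifies, for each $n$, a
Boolean algebra of subsets of $\R^n$, called \emph{definable}. These must
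include all semialgebraic sets and be closed under Cartesian products and
coordinate projections, and each definable subset of $\R$ must be a finite
union of points and intervals. The semialgebraic sets form such a
structure. So do the globally subanalytic sets, which include all compact
subanalytic sets \cite{DriesM96}.

We fix one o-minimal structure and write $\DD_n$ for the family of its
definable convex bodies in $\R^n$. Any set described by a first-order
formula from definable sets is definable. In particular, by
Carath\'eodory's theorem, $\cl \conv S \in \DD_n$ for each bounded
definable $S \subseteq \R^n$. We need the planar case of the cell
decomposition theorem \cite[Chapter~3]{Dries98}.

\begin{theorem}
\label{thm:cells}
Let $Z_1, \dots, Z_m \subseteq \R^2$ be definable.
There is a finite set $A \subseteq \R$ with the following property.
For each component $J$ of $\R \setminus A$, there are continuous definable
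functions $g_1 < \dots < g_k$ on $J$, where $k \geq 0$, such that each of
their $k$ graphs, and each of the $k+1$ open bands into which these graphs
divide $J \times \R$, is contained in or disjoint from each $Z_i$.
\end{theorem}

\subsection{Merging and Cutting}

\begin{definition}
\label{def:closed}
\textbf{(Merge-closed and cut-closed families.)}
Let $\cN \subseteq \FF_n$ contain $\varnothing$ and every member of $\FF_n$
that is a subset of a member of $\cN$. We say that $\cN$ is
\begin{itemize}
\item
\emph{merge-closed} if $L, M \in \cN$ and $L \cup M \in \FF_n$ imply
$L \cup M \in \cN$;
\item
\emph{cut-closed} if, for each $L \in \FF_n$ and each hyperplane $H$,
$L \cap H^+ \in \cN$ and $L \cap H^- \in \cN$ imply $L \in \cN$.
\end{itemize}
\end{definition}

A merge-closed family is cut-closed.
The following lemma removes the valuation from the problem.

\begin{lemma}
\label{lem:reduction}
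Let $K_1, \dots, K_m \in \FF_n$ have union $K \in \FF_n$.
If $K$ belongs to every merge-closed (resp., cut-closed) family that
contains $K_1, \dots, K_m$, then \eqref{eq:ie} holds for every valuation
(resp., weak valuation) $\varphi$ on $\FF_n$.
\end{lemma}

\begin{proof}
Write $K_I = \bigcap_{i \in I} K_i$, with $K_\varnothing = \R^n$.
For $L \in \FF_n$, let
\[
  \delta(L)
    = \sum_{I \subseteq \{1, \dots, m\}} (-1)^{|I|} \varphi(L \cap K_I),
\]
so that \eqref{eq:ie} says that $\delta(K) = 0$.
Each summand is a valuation (resp., weak valuation) as a function of $L$,
and hence so is $\delta$.
Let $\cN$ consist of those $L \in \FF_n$ such that $\delta(L') = 0$ for all
$L' \in \FF_n$ with $L' \subseteq L$.

If $L' \subseteq K_i$, then the terms of $\delta(L')$ indexed by $I$ and by
$I \cup \{i\}$ cancel for each $I$ not containing $i$. Thus $K_i \in \cN$.
If $\varphi$ is a valuation, $L, M \in \cN$, and $L' \in \FF_n$ is
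contained in $L \cup M$, then
\[
  \delta(L')
    = \delta(L' \cap L) + \delta(L' \cap M) - \delta(L' \cap L \cap M)
    = 0.
\]
Hence $\cN$ is merge-closed. If $\varphi$ is a weak valuation, the same
computation with $H^+$ and $H^-$ in place of $L$ and $M$ shows that $\cN$
is cut-closed. In both cases $K \in \cN$, and so $\delta(K) = 0$.
\qed
\end{proof}

\begin{lemma}
\label{lem:arrangement}
Let $\cN \subseteq \FF_n$ be cut-closed, let $L \in \FF_n$, and let
$H_1, \dots, H_k$ be hyperplanes. Suppose that, for each of their cells
$C$, the set $L \cap C$ is contained in some member of $\cN$.
Then $L \in \cN$.
\end{lemma}

\begin{proof}
Consider a non-empty set
$L' = L \cap H_1^{\epsilon_1} \cap \dots \cap H_k^{\epsilon_k}$, where
$\epsilon_j \in \{+, -\}$. The affine function defining $H_j$ does not
take opposite signs on $L'$. It therefore vanishes either on all of $L'$
or nowhere in the relative interior of $L'$. So this relative interior
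lies in a single cell, and hence in a member of $\cN$. That member is
closed, so it contains $L'$, and $L' \in \cN$.
Removing $H_k, \dots, H_1$ one at a time by cut-closedness gives
$L \in \cN$.
\qed
\end{proof}

\begin{example}
\label{ex:sectors}
Divide a disk into three closed sectors of angle $2\pi/3$.
No two of them have a convex union, so \eqref{eq:valuation} cannot be
applied to the sectors themselves. However, the three lines through the
dividing radii cut the disk into parts that each lie in one sector.
Lemmas~\ref{lem:reduction} and~\ref{lem:arrangement} therefore give
\eqref{eq:ie} for every weak valuation.
\end{example}

\section{Inclusion--Exclusion for Covers of Polytopes}
\label{sec:polytopes}

In this section the dimension and the covering bodies are arbitrary.
We first show that curved bodies are never needed to cover a polytope.
Choosing one point for each intersection pattern and passing to convex
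hulls is a standard device in the study of nerves. For related arguments
on convex unions, see B\'ar\'any and Fukuda \cite{BaranyF05} and Jeffs and
Novik \cite{JeffsN21}.

\begin{lemma}
\label{lem:shrink}
Let $K_1, \dots, K_m \in \KK_n$ have a polytope $P$ as their union.
Then there are polytopes $P_i \subseteq K_i$ whose union is $P$.
\end{lemma}

\begin{proof}
We may assume that $\dim P \geq 1$.
For $x \in P$, let $F(x)$ be the smallest face of $P$ containing $x$, and
let $I(x) = \{\, i \mid x \in K_i \,\}$.
Choose a finite set $V \subseteq P$ with one point for each pair
$\bigl(F(x), I(x)\bigr)$ that occurs.
For $v \in V$, obtain $N_v$ from $P$ by removing all the faces and all the
sets $K_i$ that do not contain $v$.
The sets $N_v$ are open in $P$. They cover $P$, since $x \in N_v$ when $x$
and $v$ have the same pair. Moreover,
\begin{equation}
\label{eq:neighborhood}
  x \in N_v
    \quad\Longrightarrow\quad
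  v \in F(x) \text{ and } I(x) \subseteq I(v).
\end{equation}

Let $P_i = \conv(V \cap K_i)$. Take a continuous partition of unity
$(\rho_v)_{v \in V}$ subordinate to this cover, and define
$g(x) = \sum_{v \in V} \rho_v(x) v$.
By \eqref{eq:neighborhood}, we have $g(x) \in F(x)$, and $g(x) \in P_i$ for
each $i$ in the non-empty set $I(x)$.
It thus suffices to show that $g(P) = P$.

Since $g(x) \in F(x)$, the restriction of $g$ to the relative boundary
$\partial P$ is homotopic to the identity within $\partial P$, along
straight lines. Suppose that $g$ omits a relative interior point $z$.
Composing $g$ with the radial projection from $z$ onto $\partial P$ then
extends this restriction to a continuous map $P \to \partial P$.
This would make the sphere $\partial P$ contractible, which it is not.
Hence the compact set $g(P)$ contains the relative interior of $P$, and so
equals $P$.
\qed
\end{proof}

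\begin{theorem}
\label{thm:polytopes}
A convex body $K \in \KK_n$ is a polytope if and only if \eqref{eq:ie}
holds for every weak valuation on $\KK_n$ and all
$K_1, \dots, K_m \in \KK_n$ with union $K$.
\end{theorem}

\begin{proof}
Let $K$ be a polytope and take $P_i \subseteq K_i$ as in
Lemma~\ref{lem:shrink}. Write each $P_i$ as a finite intersection of
closed half-spaces, and consider all the bounding hyperplanes.
A cell that meets $K$ meets some $P_i$, and is then contained in
$P_i \subseteq K_i$. Lemmas~\ref{lem:arrangement} and~\ref{lem:reduction}
give \eqref{eq:ie}.

For the converse, we first observe that every sequence $(v_k)$ in a
finite-dimensional real vector space $E$ has a subsequence on which every
linear form has an eventually constant sign.
This is clear if infinitely many $v_k$ are zero.
Otherwise, pass to a subsequence on which $v_k / \|v_k\|$ converges to a
vector $v$. This takes care of the forms that do not vanish at $v$.
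The remaining forms factor through $E / \R v$, where induction on the
dimension applies.

Now let $K$ not be a polytope. It then has infinitely many extreme points.
Choose distinct extreme points $p_1, p_2, \dots$ converging to a point
different from all of them. By the observation, applied to the vectors
$(p_k, 1)$, we may assume that each affine function has an eventually
constant sign on this sequence.
Let $\varphi(L) = 1$ if $L$ contains all but finitely many $p_k$, and let
$\varphi(L) = 0$ otherwise.
If the sequence eventually lies in a hyperplane $H$, then $\varphi$ has the
same value on $L$, $L \cap H^+$, $L \cap H^-$ and $L \cap H$.
Otherwise it eventually lies in, say, $H^+ \setminus H$. In that case
$\varphi(L) = \varphi(L \cap H^+)$ and the other two values are zero.
Thus $\varphi \colon \KK_n \to \Z$ is a weak valuation.

Choose pairwise disjoint open balls $U_k$ centered at the points $p_k$, and
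let
\[
  K_1 = \conv\Bigl(K \setminus \bigcup_{k \text{ odd}} U_k\Bigr),
  \qquad
  K_2 = \conv\Bigl(K \setminus \bigcup_{k \text{ even}} U_k\Bigr).
\]
These are convex bodies with union $K$.
An extreme point of $K$ lies in the convex hull of a subset of $K$ only if
it lies in that subset. Hence $K_1$ and $K_2$ each omit infinitely many
$p_k$. So $\varphi(K_1) = \varphi(K_2) = \varphi(K_1 \cap K_2) = 0$,
whereas $\varphi(K) = 1$.
\qed
\end{proof}

If $P$ has $f$ non-empty faces, then each polytope $P_i$ in
Lemma~\ref{lem:shrink} has at most $2^{m-1} f$ vertices.
The number of cuts needed to derive \eqref{eq:ie} is therefore bounded in
terms of $m$, $n$ and $f$, however complicated the bodies $K_i$ are.

\section{Inclusion--Exclusion for Definable Convex Bodies}
\label{sec:definable}

We now allow the union to be curved. The proofs describe a cover by sets
of directions, which lie in a space of one dimension less.

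\subsection{Pointed Covers and their Sets of Directions}
\label{sec:pointed}

\begin{definition}
\label{def:pointed}
\textbf{(Pointed cover.)}
Let $K_1, \dots, K_m \in \DD_n$ have a convex union $K$.
They form a \emph{pointed cover} of $K$ if, in suitable affine coordinates,
each $K_i$ contains the origin and
\[
  K \subseteq
    \bigl\{\, x \in \R^n \bigm| x_n \geq |x_j| \text{ for } j = 1, \dots, n
    \,\bigr\}.
\]
\end{definition}

\begin{lemma}
\label{lem:pointed}
Let $\cN \subseteq \DD_n$ be cut-closed. Suppose that $\cN$ contains every
body that has a pointed cover by members of $\cN$.
Then $\cN$ contains every convex set that is a finite union of members of
$\cN$.
\end{lemma}

\begin{proof}
Let $K = K_1 \cup \dots \cup K_m$ be convex, where $K_i \in \cN$, and let
$o \in K$. Choose a closed cube $Q_o$, centered at $o$, that is disjoint
from each $K_i$ not containing $o$. Put $y = x - o$ and consider the $2n$
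cones
\[
  \Gamma_j^{\pm}
    = \bigl\{\, x \in \R^n \bigm| \pm y_j \geq |y_k| \text{ for all } k
      \,\bigr\}.
\]
For each such cone $\Gamma$, the sets $K_i \cap Q_o \cap \Gamma$ with
$o \in K_i$ belong to $\cN$ and form a pointed cover of
$K \cap Q_o \cap \Gamma$. Hence $K \cap Q_o \cap \Gamma \in \cN$.
On each cell of the hyperplanes $y_j = 0$ and $y_j = \pm y_k$, where
$j \neq k$, the signs of the coordinates $y_j$ and the order of their
absolute values are constant. Each cell therefore lies in one of the
cones, and Lemma~\ref{lem:arrangement} gives $K \cap Q_o \in \cN$.

The interiors of the cubes $Q_o$ cover the compact set $K$.
By the Lebesgue number lemma, there is a finite grid of hyperplanes such
that, for each of its cells $C$, the set $K \cap C$ lies in some $Q_o$.
A second application of Lemma~\ref{lem:arrangement} gives $K \in \cN$.
\qed
\end{proof}

Fix a pointed cover and coordinates as in Definition~\ref{def:pointed}.
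The origin is the only point of $K$ with $x_n \leq 0$.
For $x_n > 0$, let
\[
  \pi(x) = (x_1 / x_n, \dots, x_{n-1} / x_n) \in \R^{n-1}.
\]
For each $u \in \R^{n-1}$, the set
$R_u = K \cap \{\, \lambda (u, 1) \mid \lambda \geq 0 \,\}$
is a segment, possibly a single point, with one end at the origin.
Any $K_i$ that contains its other end contains all of it.
Consequently, the definable \emph{sets of directions}
\[
  Z_i = \{\, u \in \R^{n-1} \mid R_u \subseteq K_i \,\}
\]
cover $\R^{n-1}$, and
\begin{equation}
\label{eq:directions}
  x \in K, \quad x_n > 0, \quad \pi(x) \in Z_i
    \quad\Longrightarrow\quad
  x \in K_i.
\end{equation}

\subsection{Inclusion--Exclusion for Weak Valuations}

We begin by determining how far hyperplane cuts can take us.

\begin{theorem}
\label{thm:weak}
Every weak valuation on $\DD_n$ is fully additive if and only if
$n \leq 2$.
\end{theorem}

\begin{proof}
For $n = 1$ we have $\DD_1 = \KK_1 = \PP_1$, and
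Theorem~\ref{thm:polytopes} applies. Let $n = 2$.
By Lemmas~\ref{lem:reduction} and~\ref{lem:pointed}, it suffices to show
that a cut-closed family $\cN$ contains each body $K$ with a pointed cover
$K_1, \dots, K_m \in \cN$.
By o-minimality, there is a finite set $B \subseteq \R$ such that each
component of $\R \setminus B$ lies in a single $Z_i$.
Consider the line $x_2 = 0$ and the lines $x_1 = b x_2$ for $b \in B$.
A cell on which $x_2 \leq 0$ meets $K$ at most in the origin.
Any other cell is mapped by $\pi$ into a point of $B$ or a component of
$\R \setminus B$. By \eqref{eq:directions}, the part of $K$ in each cell
thus lies in a single $K_i$. Hence $K \in \cN$ by
Lemma~\ref{lem:arrangement}.

Now let $n = 3$ and consider the semialgebraic convex bodies
\begin{align*}
  K &= \{\, x \in \R^3 \mid x_1^2 + x_2^2 \leq x_3 \leq 1 \,\}, \\
  K^{\pm} &= \conv \{\, x \in K \mid \pm (x_2 - x_1^3) \geq 0 \,\},
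\end{align*}
which satisfy $K = K^+ \cup K^-$. For $t > 0$, let
\[
  p^{\pm}(t) = \bigl(t, \; t^3 \pm t^4, \; t^2 + (t^3 \pm t^4)^2\bigr).
\]
Let $\varphi(L) = 1$ if $L$ contains both $p^+(t)$ and $p^-(t)$ for all
sufficiently small $t > 0$, and let $\varphi(L) = 0$ otherwise.
For a non-zero affine function $h(x) = c_0 + c_1 x_1 + c_2 x_2 + c_3 x_3$,
\[
  h\bigl(p^{\pm}(t)\bigr) = c_0 + c_1 t + c_3 t^2 + c_2 t^3 + O(t^4).
\]
Given any plane, both points therefore lie strictly on one fixed side of it
for all small $t$. It follows that $\varphi$ is a weak valuation.

For small $t$, the points $p^{\pm}(t)$ lie on the paraboloid and are
extreme points of $K$. Hence $p^-(t) \notin K^+$ and $p^+(t) \notin K^-$.
So $\varphi$ vanishes on $K^+$, $K^-$ and $K^+ \cap K^-$, while
$\varphi(K) = 1$. For $n > 3$, regard $\R^3$ as a subspace of $\R^n$ and
use the weak valuation $L \mapsto \varphi(L \cap \R^3)$.
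\qed
\end{proof}

\subsection{Inclusion--Exclusion for Valuations in Three Dimensions}

By Theorem~\ref{thm:weak}, a proof in dimension three must merge bodies
that are not the two halves of a hyperplane cut. The next lemma provides
such merges. The sets $S_j$ in its statement need not be convex or closed.

\begin{lemma}
\label{lem:chain}
Let $S_1, \dots, S_r \subseteq \R^n$ have a bounded convex union $X$.
Suppose that, whenever $i < j < k$, every line segment from a point of
$S_i$ to a point of $S_k$ meets $S_j$. Let $M_j = \cl \conv S_j$.
Then $M_1 \cup \dots \cup M_j$ is convex for each $j$, and
$M_1 \cup \dots \cup M_r = \cl X$.
\end{lemma}

\begin{proof}
Let
\[
  A_j = \cl \conv (S_1 \cup \dots \cup S_j),
  \qquad
  B_j = \cl \conv (S_j \cup \dots \cup S_r).
\]
Since $A_1 = M_1$ and $A_r = \cl X$, it suffices to prove that
$A_j = A_{j-1} \cup M_j$ for $2 \leq j \leq r$.
One inclusion is clear. Suppose that some point $p \in A_j$ lies in
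neither $A_{j-1}$ nor $M_j$.
The closed set $A_{j-1} \cup B_j$ contains $X$, and hence contains
$\cl X \supseteq A_j$. Therefore $p \in B_j$.

Choose an open half-space $U$ that contains $p$ and is disjoint from $M_j$.
The complement of $U$ is closed and convex. As $p \in A_j$, this
complement cannot contain $S_1 \cup \dots \cup S_j$. Thus $U$ contains a
point $a \in S_i$ with $i \leq j$, and $i < j$ because $U$ misses $S_j$.
In the same way, $p \in B_j$ implies that $U$ contains a point $b \in S_k$
with $k > j$. The segment $[a, b]$ lies in $U$ and, by hypothesis, meets
$S_j$. This is a contradiction.
\qed
\end{proof}

\begin{theorem}
\label{thm:space}
For $n \leq 3$, every valuation on $\DD_n$ with values in an abelian group
is fully additive.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:weak}, only the case $n = 3$ remains.
Let $\cN \subseteq \DD_3$ be merge-closed and let
$K_1, \dots, K_m \in \cN$ be a pointed cover of $K$.
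By Lemmas~\ref{lem:reduction} and~\ref{lem:pointed}, it suffices to show
that $K \in \cN$.

Let $Z_1, \dots, Z_m \subseteq \R^2$ be the sets of directions, and let $A$
be the finite set given for them by Theorem~\ref{thm:cells}.
Consider the plane $x_3 = 0$ and the planes $x_1 = a x_3$ for $a \in A$.
By Lemma~\ref{lem:arrangement}, it is enough to show that, for each of
their cells $C$, the set $K \cap C$ lies in a member of $\cN$.
There are three kinds of cells.
\begin{itemize}
\item Case (1): $x_3 \leq 0$ on $C$.

Then $K \cap C \subseteq \{0\} \subseteq K_1$.

\item Case (2): $C = \{\, x \mid x_3 > 0, \; x_1 = a x_3 \,\}$, where
$a \in A$.

By o-minimality, there is a finite set $B \subseteq \R$ such that, for each
component $T$ of $\R \setminus B$, the set $\{a\} \times T$ lies in a
single $Z_i$. Let $L = K \cap \{\, x \mid x_1 = a x_3 \,\}$, and consider
the plane $x_3 = 0$ and the planes $x_2 = b x_3$ for $b \in B$.
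The part of $L$ in each of their cells is contained in $\{0\}$ or, by
\eqref{eq:directions}, in a single $K_i$.
Lemma~\ref{lem:arrangement} gives $L \in \cN$, and $K \cap C \subseteq L$.

\item Case (3): $C = \{\, x \mid x_3 > 0, \; x_1 / x_3 \in J \,\}$, where
$J$ is a component of $\R \setminus A$.

Let $E_1, \dots, E_r$ be the bands and graphs into which
Theorem~\ref{thm:cells} divides the strip $J \times \R$, listed from bottom
to top. Since the sets $Z_i$ cover $\R^2$, each $E_j$ lies in some
$Z_{i(j)}$. The bounded convex set $X = K \cap C$ is the union of the
definable sets
\[
  S_j = \{\, x \in X \mid \pi(x) \in E_j \,\}.
\]
By \eqref{eq:directions}, $S_j \subseteq K_{i(j)}$.
The definable body $M_j = \cl \conv S_j$ is thus contained in $K_{i(j)}$,
and so $M_j \in \cN$.

We check the hypothesis of Lemma~\ref{lem:chain}. Let $i < j < k$.
Then $E_j$ is either one of the graphs or the band between two consecutive
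graphs. In both cases it contains the graph of a continuous function
$g \colon J \to \R$; for a band, take the mean of the two bounding
functions. The set $E_i$ lies strictly below the graph of $g$, and $E_k$
lies strictly above it. Hence the function
\[
  x \longmapsto x_2 / x_3 - g(x_1 / x_3),
\]
which is continuous on $X$, is negative on $S_i$ and positive on $S_k$.
A segment from $S_i$ to $S_k$ lies in $X$, so it contains a zero of this
function. Every such zero belongs to $S_j$.

By Lemma~\ref{lem:chain}, each definable set $M_1 \cup \dots \cup M_j$ is a
convex body. Since $\cN$ is merge-closed, induction on $j$ shows that all
these bodies belong to $\cN$. The last one is $\cl X$, which contains
$K \cap C$.
\end{itemize}
Thus $K \in \cN$, as required.
\qed
\end{proof}

All the auxiliary bodies in this proof are definable in the same structure
as the given ones. This is why the valuation need only be defined on
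$\DD_n$. Curved splittings occur only in Case~(3), where a strip divided
by $k$ graphs takes at most $2k$ merges.

\begin{corollary}
\label{cor:extension}
Let $n \leq 3$.
\begin{itemize}
\item[\textup{(1)}]
Every valuation on $\DD_n$ has a unique additive extension to the finite
unions of members of $\DD_n$.
\item[\textup{(2)}]
The abelian group generated by the functions $\mathbf{1}_K$, for
$K \in \DD_n$, is presented by these generators and the relations
$\mathbf{1}_\varnothing = 0$ and
\(
  \mathbf{1}_{L \cup M} + \mathbf{1}_{L \cap M}
    = \mathbf{1}_L + \mathbf{1}_M
\),
where $L \cup M$ is convex.
\item[\textup{(3)}]
Let $K_1, \dots, K_m \in \KK_n$ have a convex union $K$, and suppose that
there are definable sets $D_i \subseteq K_i$ with union $K$.
Then \eqref{eq:ie} holds for every valuation on $\KK_n$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1), existence follows from Theorems~\ref{thm:space}
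and~\ref{thm:groemer}. Any additive extension satisfies \eqref{eq:ie} for
all finite unions, so it is unique.

For (2), let $G$ be the abelian group with one generator $[K]$ for each
$K \in \DD_n$ and with the stated relations. The map $K \mapsto [K]$ is a
valuation with values in $G$. By Theorems~\ref{thm:space}
and~\ref{thm:groemer}, the homomorphism $[K] \mapsto \mathbf{1}_K$ is
injective.

For (3), let $\cN \subseteq \KK_n$ be merge-closed and contain each $K_i$.
Then $\cN \cap \DD_n$ is merge-closed in $\DD_n$ and contains the bodies
$\cl \conv D_i$, whose union is $K$. The proofs of
Theorems~\ref{thm:polytopes}, \ref{thm:weak} and~\ref{thm:space} show, for
$n = 1$, $2$ and $3$ respectively, that such a family contains $K$.
Now apply Lemma~\ref{lem:reduction} to $\KK_n$.
\qed
\end{proof}

\begin{example}
Let $T_1, \dots, T_m$ be any compact semialgebraic sets whose union is the
unit sphere in $\R^3$, and let $K_i = \conv\bigl(T_i \cup \{0\}\bigr)$.
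The union of the bodies $K_i$ is the unit ball. The regions $T_i$ may be
disconnected, may be bounded by non-planar curves, and may meet three or
more at a time. Theorem~\ref{thm:space} gives \eqref{eq:ie} for this cover
and every valuation on semialgebraic bodies.
\end{example}

\section{Conclusion and Future Work}
\label{sec:conclusion}

For semialgebraic, subanalytic and other o-minimal convex bodies in
dimension at most three, the two-term valuation identity implies the whole
inclusion--exclusion principle. No continuity, measurability or invariance
is needed, and the values may lie in any abelian group.
Hyperplane cuts suffice in the plane, and in every dimension when the union
is a polytope. They do not suffice for semialgebraic bodies in space.

The method has two limits. First, it uses the fact that the space of
directions has dimension at most two. One coordinate of that space is
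handled by plane cuts and the other by Lemma~\ref{lem:chain}.
In dimension four, the cells of a cylindrical decomposition are stacked
over curved planar bands. Such a stack need not be convex, so the lemma
does not apply. It would be interesting to determine the dimensions in
which every valuation on semialgebraic convex bodies is fully additive.

Second, the method uses o-minimality to obtain finitely many strips.
For arbitrary convex bodies in $\R^3$, the sets of directions can have
infinitely many branch points that lie on no finite union of lines.
Lemmas~\ref{lem:reduction}, \ref{lem:arrangement} and~\ref{lem:chain} make
no tameness assumption, and the proof of Lemma~\ref{lem:pointed} makes none
either. We have not, however, found a substitute for
Theorem~\ref{thm:cells} in that setting.

\end{document}
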